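\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rej}{rej}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\re}{Re}

\title{No Approximation Scheme for Storage Allocation on Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the storage allocation problem, each of $n$ tasks asks for a contiguous block of a resource along a subpath of a capacitated path. One has to select tasks of maximum total profit that can be drawn as non-overlapping rectangles below the capacities. Without contiguity this is unsplittable flow on a path, which has a polynomial time approximation scheme. For storage allocation the best known ratios are $2+\epsilon$ in general and $63/32+\epsilon$ for uniform capacities, and the existence of an approximation scheme was open.

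We prove that there is none unless $P=NP$. For some constant $\epsilon>0$, the problem is NP-hard to approximate within $1+\epsilon$, even if all capacities are equal and there are only two different profits.

The reduction uses the representation of large tasks by rectangles hanging from a capacity profile, due to Bonsma, Schulz and Wiese, for several profiles at once. Its second ingredient is a version of the PCP theorem in which all queries are piecewise increasing maps. This shows that maximum independent set has no approximation scheme on graphs of bounded degree and bounded book thickness, unless $P=NP$.
\end{abstract}

\section{Introduction}

An instance of the Storage Allocation Problem (SAP) consists of a path with a capacity $u_e\in\N$ on each edge $e$, and a set $T$ of $n$ tasks. Task $i$ comes with a subpath $P_i$, whose edges it \emph{uses}, a \emph{demand} $d_i\in\N$ and a \emph{profit} $w_i\in\N$. All numbers are written in binary. A solution is a set $F\subseteq T$ together with a height $h(i)\ge 0$ for every $i\in F$. It must satisfy $h(i)+d_i\le u_e$ for all $e\in P_i$, and the intervals $[h(i),h(i)+d_i)$ of any two tasks that use a common edge must be disjoint. The total profit of $F$ is to be maximized.

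A task is thus a rectangle that may slide vertically but not horizontally. If the edges are time slots, this models requests for consecutive memory cells or for a band of frequencies. If we only require that the total demand on each edge is at most its capacity, we obtain the Unsplittable Flow Problem on a Path (UFPP).

For some time, progress on the two problems ran in parallel. Bonsma, Schulz and Wiese~\cite{BSW} found the first constant factor approximation for UFPP, with ratio $7+\epsilon$, and Bar-Yehuda, Beder and Rawitz~\cite{BBR} followed with $9+\epsilon$ for SAP. Both ratios were then lowered to $2+\epsilon$~\cite{AGLW,MW15}. For UFPP, Grandoni, M\"omke and Wiese~\cite{GMW} eventually obtained a polynomial time approximation scheme (PTAS). For SAP, $2+\epsilon$ is still the best ratio in polynomial time. M\"omke and Wiese~\cite{MW20} improved it to $63/32+\epsilon$ for uniform capacities, and to $1.997+\epsilon$ in quasi-polynomial time for quasi-polynomially bounded capacities. They also gave a quasi-polynomial time approximation scheme (QPTAS) under resource augmentation, where the algorithm may exceed the capacities by an arbitrarily small constant fraction.

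On the negative side, it is strongly NP-complete to decide whether all tasks fit~\cite[Problem SR2]{GJ}. To our knowledge, no constant ratio larger than one had been ruled out. The algorithms above indicate why this is difficult. A hard instance has to depend both on contiguity and on the exact values of the capacities. Moreover, a solution is a planar arrangement of rectangles, and planar structure usually leads to approximation schemes. So it remained open whether SAP, like UFPP, has a PTAS or at least a QPTAS.

\subsection{Our Contribution and Outline}

We answer this question negatively. There is a constant $\epsilon>0$ such that SAP is NP-hard to approximate within $1+\epsilon$, even with uniform capacities (Theorem~\ref{thm:main}). This separates SAP from UFPP. It also shows that the QPTAS of~\cite{MW20} needs its resource augmentation, unless NP has quasi-polynomial time algorithms.

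We start from the central idea of~\cite{BSW}. Draw every task as high as possible below the capacity profile. If each task takes a constant fraction of its bottleneck capacity, then feasibility is the same as disjointness of these rectangles, up to a constant factor in the profit. In Section~\ref{sec:corridors} we choose demands for which this correspondence is exact, and for which the lower side of each rectangle is controlled by the capacity of one private edge. Under a single profile, the dynamic program of~\cite{BSW} solves such instances optimally. But under a second profile the same tasks become a different family of rectangles. We use auxiliary tasks to cut a strip of uniform capacity into a constant number of \emph{corridors}, each with its own profile, among which the remaining tasks may choose. One corridor can encode any non-crossing matching. In this way SAP encodes the independent set problem on ordered graphs that are unions of a constant number of non-crossing matchings.

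It remains to show that independent set is hard to approximate on these graphs, which we do in Section~\ref{sec:tests}. An arbitrary graph of bounded degree can be brought into this form by routing its edges through a network, but this needs paths of logarithmic length and destroys a constant gap. We therefore construct a probabilistically checkable proof whose queries are piecewise increasing functions of the random string. The construction routes constraints along five affine maps of a cyclic group, and recovers the gap by testing along arithmetic progressions. Three rounds of this leave only very short local conditions. These are checked with a code made of rounded characters, whose test uses nothing but cyclic shifts.

Section~\ref{sec:prelim} lists the known results that we use. The two parts are combined in Section~\ref{sec:main}, and Section~\ref{sec:discussion} describes what stays open.

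\subsection{Related Results}

Approximation schemes have been excluded for relatives of SAP in which a task has more freedom. Examples are UFPP with time windows~\cite{AGHTW}, and the problem of distributing all tasks over a minimum number of SAP solutions, which has no asymptotic PTAS~\cite{KKW}. For dynamic storage allocation, where all tasks are packed and the height is minimized, a $(2+\epsilon)$-approximation is known~\cite{BKKRT}.

Exponentially growing capacities appear in the integrality gap example for UFPP of Chakrabarti et al.~\cite{CCGK}. Small tasks that are large relative to the space left by other tasks are called \emph{jammed} in~\cite{MW20}, where they are treated algorithmically. Our instances are built from tasks of this kind.

Unions of non-crossing matchings are known as pushdown graphs. The monotone expanders of Bourgain and Yehudayoff~\cite{Bou,BY} show that such graphs can be expanders; see Dvir and Wigderson~\cite{DW} and Dujmovi\'c, Sidiropoulos and Wood~\cite{DSW}. From this literature we take the expanders, the observation that lexicographic products preserve monotonicity, and the conversion of monotone matchings into non-crossing ones. For the larger classes of bounded twin-width, Bonnet, Dumas and Duron~\cite{BDD} recently proved inapproximability of independent set under the Exponential Time Hypothesis (ETH).

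Section~\ref{sec:tests} also adapts several ideas from the PCP literature. Routing constraints through a structured network is used by Polishchuk and Spielman~\cite{PS}. The closest model for Section~\ref{sec:shorten} is the work of Dinur and Meir~\cite{DM}, who route onto de Bruijn graphs and then amplify the gap on subspaces. We work in cyclic groups instead, in order to respect a linear order. We use expander replacement~\cite{PY}, proof composition~\cite{AS,BGHSV,DR}, the product test for the long code~\cite{BGS}, and a variant of the graph of Feige et al.~\cite{FGLSS}.

\section{Preliminaries}\label{sec:prelim}

The independence number of a graph $G$ is denoted by $\alpha(G)$. Given a linear order on the vertices, two edges $\{x,y\}$ and $\{x',y'\}$ \emph{cross} if $x<x'<y<y'$. A \emph{$k$-layout} of $G$ is a linear order on its vertices and a partition of its edges into $k$ possibly empty matchings, none of which contains two crossing edges. Such a graph has maximum degree at most $k$, so $\alpha(G)\ge |V(G)|/(k+1)$.

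We give $\Z_n=\{0,\dots,n-1\}$ its usual order and arithmetic modulo $n$. Products of ordered sets are ordered lexicographically. A permutation of an ordered set is \emph{$s$-monotone} if the set is partitioned into at most $s$ \emph{pieces}, not necessarily intervals, on each of which the permutation is increasing. The pieces are always given along with the permutation.

\begin{fact}\label{fact:mono}
\begin{itemize}
\item[(i)] The composition of an $s$-monotone and an $s'$-monotone permutation is $ss'$-monotone.
\item[(ii)] Let $g_a$ be an $s$-monotone permutation of $X$ for each $a\in A$. Then $(a,x,b)\mapsto(a,g_a(x),b)$ is an $s$-monotone permutation of $A\times X\times B$.
\item[(iii)] All shifts $x\mapsto x+c$ of $\Z_n$ are $2$-monotone. For odd $n$, so are $x\mapsto 2x$ and its inverse $x\mapsto x/2$.
\end{itemize}
\end{fact}
\begin{proof}
For (i), classify a point by its own piece and by the piece of its image. For (ii), the $j$-th piece consists of the triples in which $x$ lies in the $j$-th piece of $g_a$. For (iii), split according to whether the shift or the doubling wraps around, and note that inverting preserves $s$-monotonicity.
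\end{proof}

\begin{theorem}[Bourgain and Yehudayoff~\cite{Bou,BY}]\label{thm:BY}
There are constants $D$ and $\kappa>0$ such that for every $n$ one can compute, in time polynomial in $n$, strictly increasing partial maps $\zeta_1,\dots,\zeta_D$ from $\Z_n$ to $\Z_n$ with $|\bigcup_j\zeta_j(S)|\ge(1+\kappa)|S|$ for all $S\subseteq\Z_n$ of size at most $n/2$.
\end{theorem}

Their construction discretizes a fixed family of M\"obius maps and works for all large $n$. For the finitely many other $n$ one can take all partial shifts. We extend each $\zeta_j$ to a $2$-monotone permutation, by mapping the complement of its domain increasingly onto the complement of its range. We call the results the \emph{expander permutations} of $\Z_n$.

\begin{fact}\label{fact:exp}
Let $a:\Z_n\to\{0,1\}$, and suppose that at most $t$ points $x$ satisfy $a(x)\ne a(\zeta_j(x))$ for some $j$. Then $a$ differs from its majority value in at most $Dt/\kappa$ points.
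\end{fact}
\begin{proof}
Let $S$ be the set where $a$ differs from its majority value. At least $\kappa|S|$ points outside $S$ are images of points of $S$, and each point has at most $D$ images. So $t\ge\kappa|S|/D$.
\end{proof}

Let $C$ be a circuit whose inputs are words of a fixed length. We write $\dist(w,C)$ for the least fraction of positions in which $w$ differs from a word accepted by $C$. As usual, $\dist(w,C)=1$ if $C$ accepts nothing. We need the following form of the PCP theorem.

\begin{theorem}[Assignment testers, Dinur~\cite{Din}]\label{thm:AT}
There are constants $q_0,c_0$ and a polynomial time algorithm with the following property. Given a Boolean circuit $C$, it outputs a non-empty list of constraints on the input variables of $C$ and on further Boolean variables, each constraint involving $q_0$ variables. Every input accepted by $C$ extends to an assignment that satisfies all constraints. If an assignment violates a fraction $\epsilon$ of the constraints, then its restriction $w$ to the input variables has $\dist(w,C)\le c_0\epsilon$.
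\end{theorem}

\begin{theorem}[Bene\v{s}~\cite{Ben}, Waksman~\cite{Wak}]\label{thm:Benes}
Every permutation of $\{0,\dots,2^h-1\}$ is a product of $2h-1$ permutations, each of which leaves all binary digits outside one fixed position unchanged. The factors can be found in time polynomial in $2^h$.
\end{theorem}

Finally, for every $n$ one can construct in polynomial time a binary linear code that encodes $n$ bits by $O(n)$ bits and has relative distance at least an absolute positive constant (Justesen~\cite{Jus}).

\section{Corridors}\label{sec:corridors}

This section reduces independent set on graphs with a $k$-layout to SAP. Throughout, $G$ has vertices $1,\dots,\nu$, numbered in the order of the layout, and matchings $E_1,\dots,E_k$ with $k\ge1$. We put $K=k+1$.

\begin{theorem}\label{thm:reduction}
From $G$ and its $k$-layout one can construct in polynomial time a SAP instance with uniform capacities and profits in $\{1,\nu\}$ whose optimal profit is $B+\alpha(G)$, where $B=(K^2+5K-1)\nu$.
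\end{theorem}

In Section~\ref{sec:profiles} we encode $G$ by one set of tasks and $K$ capacity profiles. In Section~\ref{sec:frame} we realize all profiles inside one strip of uniform height.

\subsection{Rectangles under Several Profiles}\label{sec:profiles}

For each vertex $x$ we introduce $K$ \emph{thin tasks} $(x,1),\dots,(x,K)$. The last one is the \emph{head} of $x$ and the others are its \emph{ports}. We identify $(x,c)$ with the number $K(x-1)+c$, so the thin tasks are $1,\dots,m$ with $m=K\nu$. They live on consecutive edges $e_1,\dots,e_m$. Task $i$ has demand $d_i=2^i$ and uses $e_i,\dots,e_{r(i)}$, where
\[
r((x,c))=\begin{cases}(y,c)&\text{if $c\le k$ and $\{x,y\}\in E_c$ with $x<y$,}\\ (x,K)&\text{otherwise.}\end{cases}
\]
In both cases $r((x,c))\ge(x,K)$.

There are $K$ corridors, numbered $1,\dots,K$. Task $(x,c)$ is \emph{allowed} in corridors $c$ and $K$, and in no other. If $i$ is allowed in $c$, we define a threshold $\lambda_c(i)\le i$ by
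\[
\lambda_c(i)=\begin{cases}
(y,1)&\text{if $c=K$ and $i=(y,K)$,}\\
(x,c)&\text{if $c\le k$, $i=(y,c)$, and $\{x,y\}\in E_c$ with $x<y$,}\\
i&\text{otherwise.}\end{cases}
\]
The \emph{profile} of corridor $c$ gives edge $e_i$ the capacity
\[
u^c_i=\begin{cases}2^i+2^{\lambda_c(i)}-1&\text{if $i$ is allowed in $c$,}\\ 2^i-1&\text{otherwise.}\end{cases}
\]
Since $2^i-1\le u^c_i\le 2^{i+1}-1$, each profile is non-decreasing. So $e_i$ is a bottleneck edge of task $i$, and $d_i$ is more than half of its capacity. Following~\cite{BSW}, we draw an allowed task $i$ as high as possible under the profile. Its rectangle then occupies the heights $[2^{\lambda_c(i)}-1,\,u^c_i)$.

Two tasks $j<i$ that are allowed in $c$ \emph{conflict in $c$} if $\lambda_c(i)\le j$ and $r(j)\ge i$. The next proposition shows that these rectangles describe feasibility exactly.

\begin{proposition}\label{prop:rect}
\begin{itemize}
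\item[(i)] If a set of tasks is allowed in $c$ and contains no conflict in $c$, then its rectangles form a SAP solution for the profile of $c$.
\item[(ii)] If $i$ is not allowed in $c$, then $d_i>u^c_i$. If $j<i$ conflict in $c$, then both use $e_i$ and $d_i+d_j>u_i^c$.
\end{itemize}
\end{proposition}
\begin{proof}
For (i), the rectangles lie below the profile because it is non-decreasing. If two of the tasks $j<i$ share an edge, then $r(j)\ge i$, and hence $j<\lambda_c(i)$. The top of $j$ is then at $u^c_j\le 2^{j+1}-1\le 2^{\lambda_c(i)}-1$, which is the bottom of $i$. Statement (ii) follows from the definition of $u^c_i$, since a conflict gives $d_j\ge 2^{\lambda_c(i)}$.
\end{proof}

\begin{proposition}\label{prop:conflicts}
The conflicts in corridor $K$ are exactly the pairs formed by the head and a port of the same vertex. For $c\le k$, the conflicts in corridor $c$ are exactly the pairs $(x,c),(y,c)$ with $\{x,y\}\in E_c$.
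\end{proposition}
\begin{proof}
The larger task $i$ of a conflict in $c$ has $\lambda_c(i)<i$. For $c=K$ it is therefore a head $(y,K)$. The tasks $j$ with $(y,1)\le j<i$ are the ports of $y$, and all of them have $r(j)\ge i$.

For $c\le k$ we must have $i=(y,c)$ with $\{x,y\}\in E_c$ and $x<y$. The allowed tasks $j$ with $\lambda_c(i)\le j<i$ are the tasks $(x',c)$ with $x\le x'<y$. For $x'=x$ we have $r(j)=i$, which gives a conflict. For $x'>x$, the inequality $r(j)\ge i$ would require an edge $\{x',y'\}\in E_c$ with $y'\ge y$. Such an edge would either meet or cross $\{x,y\}$.
\end{proof}

A \emph{distribution} assigns some of the thin tasks to one corridor each, so that every task is allowed in its corridor and no two tasks assigned to the same corridor conflict there.

\begin{lemma}\label{lem:distribution}
The maximum number of tasks in a distribution is $k\nu+\alpha(G)$.
\end{lemma}
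\begin{proof}
Let $I$ be an independent set. For $x\in I$, assign $(x,c)$ to corridor $c$ for all $c\le K$. For $x\notin I$, assign all ports of $x$ to corridor $K$ and omit the head. By Proposition~\ref{prop:conflicts} this is a distribution of $k\nu+|I|$ tasks.

Conversely, given a distribution, let $I$ be the set of vertices all of whose $K$ tasks are assigned. There are at most $k\nu+|I|$ assigned tasks. For $x\in I$, the head of $x$ is in corridor $K$. So no port of $x$ is there, and each port $(x,c)$ is in corridor $c$. Proposition~\ref{prop:conflicts} now shows that $I$ is independent.
\end{proof}

\subsection{Building the Corridors from Tasks}\label{sec:frame}

Let $M=2^{m+1}$, which exceeds every $u^c_i$. Corridor $c$ will have height $H_c=(K+c)M$. The path of our instance has the edges
\[
f_1,\dots,f_{2K},\ e_1,\dots,e_m,\ f^*
\]
in this order, all of capacity $U=K+\sum_{c=1}^K H_c$. The thin tasks get profit $1$. We add $4K$ \emph{frame tasks} of profit $\nu$:
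\begin{itemize}
\item For $1\le c\le K$, task $X_{2c-1}$ has demand $H_c$ and uses the edges from $f_{2c-1}$ to $f_{2K}$.
\item For $1\le c\le K$, task $X_{2c}$ has demand $1$ and uses the edges from $f_{2c}$ to $e_m$. Task $X_{2K}$ also uses $f^*$.
\item Let $D_j$ be the total demand of $X_1,\dots,X_j$, so $D_0=0$ and $D_{2K}=U$. For $1\le j<2K$, task $Q_j$ has demand $U-D_j$ and uses only $f_j$.
\item Task $Q^*$ has demand $U-1$ and uses only $f^*$.
\end{itemize}
Finally, for every $c\le K$ and $i\le m$ we add a \emph{blocker for corridor $c$}, which uses only $e_i$ and has demand $H_c-u^c_i$ and profit $1$. The total profit of all tasks is $4K\nu+K^2\nu+K\nu=B+\nu$. All numbers have $O(m)$ bits.

\begin{proposition}\label{prop:frame}
If a solution contains all frame tasks, then, possibly after turning it upside down, every $X_j$ occupies $[D_{j-1},D_j)$.
\end{proposition}
\begin{proof}
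On $f^*$, the tasks $X_{2K}$ and $Q^*$ fill $[0,U)$. After a reflection we may assume that $X_{2K}$ occupies $[U-1,U)$. Let $j<2K$. On $f_j$, the tasks $X_1,\dots,X_j,Q_j$ fill $[0,U)$, and on $f_{2K}$ the tasks $X_1,\dots,X_{2K}$ do. So the interval of $Q_j$ is the union of the intervals of $X_{j+1},\dots,X_{2K}$. It contains $[U-1,U)$ and has length $U-D_j$, so it is $[D_j,U)$. Hence $X_1,\dots,X_j$ together occupy $[0,D_j)$, for every $j$.
\end{proof}

In this position the tasks $X_2,X_4,\dots,X_{2K}$ divide the space above $e_1,\dots,e_m$ into $K$ strips. We identify the strip $[D_{2c-2},D_{2c-1})$, of height $H_c$, with corridor $c$. Every selected thin task or blocker lies inside one corridor.

\begin{proposition}\label{prop:blockers}
Suppose that a solution contains all frame tasks and all $K$ blockers on $e_i$. Then, for each $c$, the thin tasks in corridor $c$ that use $e_i$ have total demand at most $u_i^c$.
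\end{proposition}
\begin{proof}
The blocker for corridor $c$ has demand more than $(K+c-1)M$. So it fits into no corridor $c'<c$. Any two blockers have total demand more than $2KM=H_K$, so they lie in different corridors. Considering $c=K,K-1,\dots,1$ in turn, we see that each blocker lies in its own corridor, where it leaves $u^c_i$ units free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Place $X_j$ at height $D_{j-1}$, $Q_j$ at height $D_j$, and $Q^*$ at height $0$. Place each blocker at the top of its corridor. The free part of corridor $c$ is then the region below its profile. By Lemma~\ref{lem:distribution} and Proposition~\ref{prop:rect}(i), we can add $k\nu+\alpha(G)$ thin tasks. The profit is $4K\nu+K^2\nu+k\nu+\alpha(G)=B+\alpha(G)$.

Now consider any solution. If it misses a frame task, its profit is at most $B$. Otherwise call $i\in\{1,\dots,m\}$ \emph{good} if the solution contains thin task $i$ and all blockers on $e_i$. Each index that is not good accounts for a different missing task. So if $g$ indices are good, the profit is at most $B+\nu-(m-g)=B+g-k\nu$. Assign each good task to the corridor in which it lies. By Propositions~\ref{prop:blockers} and~\ref{prop:rect}(ii), this is a distribution. Lemma~\ref{lem:distribution} gives $g\le k\nu+\alpha(G)$.
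\end{proof}

\section{Monotone Tests}\label{sec:tests}

This section proves the following theorem. It does not refer to SAP, and its notation is independent of Section~\ref{sec:corridors}.

\begin{theorem}\label{thm:IS}
There are constants $k$ and $\gamma>0$ and a polynomial time algorithm that maps a 3-CNF formula $\Phi$ to a graph $G$, a $k$-layout of $G$, and a positive integer $\Lambda$, such that $\alpha(G)=\Lambda$ if $\Phi$ is satisfiable, and $\alpha(G)\le(1-\gamma)\Lambda$ otherwise.
\end{theorem}

We work with constraint systems that have two kinds of conditions. The first kind is local and follows monotone permutations. The second kind is arbitrary, but concerns only one line of a grid at a time. At first a single line carries the whole formula. We then shorten the lines until conditions of the second kind can be removed altogether.

\subsection{Framework}

\begin{definition}
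A \emph{plain test} consists of
\begin{itemize}
\item a grid $\Omega=\Z_{n_1}\times\dots\times\Z_{n_r}$;
\item \emph{tables} $f_1,\dots,f_p$, each with a prescribed set of coordinates that it \emph{ignores};
\item \emph{queries} $g_1,\dots,g_q$, which are $s$-monotone permutations of $\Omega$ and include the identity;
\item a predicate $\phi_\omega$ on $(\{0,1\}^p)^q$ for every $\omega\in\Omega$.
\end{itemize}
An \emph{assignment} is a map $f=(f_1,\dots,f_p):\Omega\to\{0,1\}^p$ in which no table depends on a coordinate that it ignores. A point $\omega$ is \emph{rejected} if $\phi_\omega(f(g_1\omega),\dots,f(g_q\omega))$ is false. The fraction of rejected points is $\rej(f)$, and $\cost(f)=\rej(f)$.

In a \emph{test with fibers of length $m$}, the grid is $\Omega=\Z_m\times B$, where $\Z_m$ is the first coordinate. In addition to the above, there is for each $b\in B$ a circuit $C_b$ whose inputs are words $\Z_m\to\{0,1\}^p$. Here
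\[
\cost(f)=\rej(f)+\E_{b\in B}\dist(f(\cdot,b),C_b).
\]
The cost of a test is the minimum cost of an assignment.
\end{definition}

The \emph{width} of a test is the least integer $w\ge\max\{p,q,r,s\}$ such that all its circuits have size at most $m^w$. All our tests have width bounded by a constant. Hidden constants, exponents of polynomials and the meaning of ``sufficiently large'' may depend on this bound.

We will often \emph{extend} a test by adding coordinates at the front or at the end of its grid. The old tables ignore the new coordinates. The old queries leave them fixed, and remain $s$-monotone by Fact~\ref{fact:mono}(ii). We drop the circuits and add tables, queries and checks. A point is accepted if it passes the old predicate and all new checks. Thus every assignment $f'$ of the extension restricts to an assignment $f$ of the old test with $\rej(f)\le\rej(f')$.

Theorem~\ref{thm:IS} rests on three transformations.

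\begin{lemma}[Shortening the fibers]\label{lem:shorten}
Let $\TT$ be a test of bounded width whose fibers have sufficiently large prime length $m$. In polynomial time one can construct a test $\TT'$ of bounded width whose fibers have prime length $m'=\Theta(\log^6 m)$, such that $\cost(\TT)=0$ implies $\cost(\TT')=0$, and $\cost(\TT)=O(\cost(\TT'))$.
\end{lemma}

\begin{lemma}[Removing the fibers]\label{lem:remove}
Let $\TT$ be a test of bounded width with $p$ tables and fibers of length $m$, and let $0<\eta<1$ be a constant. In time polynomial in $|\Omega|$ and $2^{2^{pm}}$ one can construct a plain test $\TT'$ of bounded width, such that $\cost(\TT)=0$ implies $\cost(\TT')=0$, and $\cost(\TT)\le c\,(\cost(\TT')+\eta^2)$. The constant $c$ depends only on $p$; the new width and the exponent of the running time may depend on $\eta$.
\end{lemma}

\begin{lemma}[Removing ignored coordinates]\label{lem:ignore}
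Let $\TT$ be a plain test of bounded width. In polynomial time one can construct a plain test $\TT'$ of bounded width in which no table ignores any coordinate, such that $\cost(\TT)=0$ implies $\cost(\TT')=0$, and $\cost(\TT)=O(\cost(\TT'))$.
\end{lemma}

The next three subsections prove these lemmas in order. Random elements of finite sets are uniform and independent unless stated otherwise.

\subsection{Shortening the Fibers}\label{sec:shorten}

We first replace each circuit by constraints along five affine maps, at a polylogarithmic loss. We then regain this loss by checking many constraints at once. This needs table entries of polylogarithmically many bits, and their encodings become the new fibers.

\subsubsection{From Circuits to Affine Constraints}

For odd $N$, let $\mathcal A$ be the set of the five permutations
\[
z\mapsto z,\qquad z\mapsto z+1,\qquad z\mapsto z-1,\qquad z\mapsto 2z,\qquad z\mapsto z/2
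\]
of $\Z_N$. For $\theta\in\mathcal A$, let $\theta'\in\{1,2,1/2\}$ be its slope. Call a permutation $\sigma$ of $\Z_N$ \emph{elementary} if for each $z$ there is a $\theta\in\mathcal A$ with $\sigma(z)=\theta z$.

\begin{proposition}\label{prop:route}
Every permutation of $\Z_N$ that fixes all $z\ge N/2$ is a product of $O(\log^2N)$ elementary permutations, which can be found in time polynomial in $N$.
\end{proposition}
\begin{proof}
Choose $h$ with $N/2<2^h\le N$, apply Theorem~\ref{thm:Benes}, and extend the factors to $\Z_N$ by the identity. For each factor $\tau$ there is an $i<h$ with $\tau(z)\in\{z,z\pm2^i\}$ for all $z$. Let $\delta$ be the doubling map. Then $\sigma=\delta^{-i}\tau\delta^i$ satisfies $\sigma(z)\in\{z,z\pm1\}$. So $\tau=\delta^i\sigma\delta^{-i}$ is a product of $2i+1$ elementary permutations.
\end{proof}

In the next proposition $\Gamma=\{0,1\}^H$, and $\bar A(z)$ denotes the first $p$ bits of $A(z)$. We say that a map $A:\Z_N\to\Gamma$ \emph{violates} $z$ if the predicate $\psi_z$ rejects $(A(\theta z))_{\theta\in\mathcal A}$.

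\begin{proposition}\label{prop:affine}
For all constants $p,w$ there is a constant $c$ with the following property. Let $m\ge3$ be odd and $N=m^c$. There is an integer $H=\Theta(\log^2N)$ such that, from any circuit $C$ of size at most $m^w$ on words $\Z_m\to\{0,1\}^p$, one can compute in polynomial time predicates $\psi_z$ on $\Gamma^{\mathcal A}$ for $z\in\Z_N$, given by circuits of size $O(H)$, that satisfy:
\begin{itemize}
\item[(i)] If $C$ accepts $v$, then some $A$ violates no $z$ and has $\bar A(z)=v(z\bmod m)$ for all $z$.
\item[(ii)] For all $v$ and $A$,
\[
\dist(v,C)=O\Big(H\cdot\Pr_z[A\text{ violates }z]+\Pr_z[\bar A(z)\ne v(z\bmod m)]\Big).
\]
\end{itemize}
\end{proposition}
\begin{proof}
Apply Theorem~\ref{thm:AT} to $C$, and number the resulting constraints $0,\dots,\ell-1$. Choose $c$ so large that always $N\ge4m\ell$, and let $N_0$ be a multiple of $m\ell$ with $N/4\le N_0\le N/2$. Every $z<N_0$ is a \emph{slot} with $p+q_0$ \emph{cells}. The first $p$ cells are copies of the input variables at position $z\bmod m$. The others are copies of the variables of constraint $z\bmod\ell$. On the set of copies of each variable we put the expander permutations of that size.

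A map $a:\Z_N\to\{0,1\}^{p+q_0}$ gives a value to every cell. A slot \emph{passes} if its cells satisfy its constraint, and each of its cells has the same value as all its images under the expander permutations. Suppose that at most $\mu N$ slots fail. By Fact~\ref{fact:exp}, only $O(\mu N)$ cells differ from the majority value of their variable. So all but $O(\mu N)$ slots pass and contain only majority values. Every constraint belongs to $N_0/\ell$ slots and every position to $N_0/m$ slots. Hence the majority values violate a fraction $O(\mu)$ of the constraints. By Theorem~\ref{thm:AT}, the input word $v'$ that they form has $\dist(v',C)=O(\mu)$; measuring distance in positions rather than bits costs at most a factor $p$. Moreover, $v'(z\bmod m)$ equals the first $p$ bits $\bar a(z)$ of $a(z)$ for all but $O(\mu N)$ slots. So every word $v$ satisfies
\begin{equation}\label{eq:slots}
\dist(v,C)=O\Big(\mu+\Pr_z[\bar a(z)\ne v(z\bmod m)]\Big).
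\end{equation}

Join two distinct slots if the check of one reads a cell of the other. This graph has bounded degree, so a greedy edge coloring splits it into a constant number $J$ of matchings. View them as involutions $\pi_1,\dots,\pi_J$ of $\Z_N$. The check of slot $z$ reads only $a(z)$ and the values $a(\pi_jz)$. By Proposition~\ref{prop:route}, we can write $\pi_j=\sigma_{j,1}\circ\dots\circ\sigma_{j,R}$ with elementary factors. After padding with identities, $R=\Theta(\log^2N)$ depends only on $N$.

Let $H=(1+JR)(p+q_0)$. We read a symbol $A(z)$ as $a(z)$ followed by blocks $a_{j,i}(z)\in\{0,1\}^{p+q_0}$ for $1\le j\le J$ and $1\le i\le R$, and we put $a_{j,0}=a$. The predicate $\psi_z$ requires that
\[
a_{j,i}(z)=a_{j,i-1}(\sigma_{j,i}z)\qquad\text{for all $j$ and $i$.}
\]
For $z<N_0$ it also requires that slot $z$ passes when $a_{j,R}(z)$ is used in place of $a(\pi_jz)$. Since the $\sigma_{j,i}$ are elementary, $\psi_z$ reads only the symbols $A(\theta z)$.

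For (i), fill the cells from an extension of $v$ that satisfies all constraints. For $z\ge N_0$, let $a(z)$ be $v(z\bmod m)$ followed by zeros. Then set $a_{j,i}=a\circ\sigma_{j,1}\circ\dots\circ\sigma_{j,i}$.

For (ii), suppose that $A$ violates $\mu_0N$ points. We have $a_{j,R}(z)=a(\pi_jz)$ unless one of the $R$ points $z,\ \sigma_{j,R}z,\ \sigma_{j,R-1}\sigma_{j,R}z,\ \dots$ is violated. Each of them is the image of $z$ under a fixed permutation, so this excludes at most $R\mu_0N$ points $z$ for each $j$. Hence at most $(1+JR)\mu_0N\le H\mu_0N$ slots fail under $a$, and \eqref{eq:slots} gives the claim.
\end{proof}

\subsubsection{Testing along Arithmetic Progressions}

Let $\TT$ be as in Lemma~\ref{lem:shorten}, with grid $\Z_m\times B$. Apply Proposition~\ref{prop:affine} to every $C_b$, with the same $N$ and $H$. As $m$ is large, we have $m>H$. Since $N$ is a power of the prime $m$, the numbers $1,\dots,H-1$ are invertible in $\Z_N$. Below, elements of $\Z_H$ are treated as integers. The following second moment bound is the source of the gain of a factor $H$.

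\begin{proposition}\label{prop:line}
Let $\mathcal E(y,t,d,\rho)$ be a condition on $y,d\in\Z_N$, $t\in\Z_H$ and an independent random variable $\rho$. Let $X$ be the set of all $y$ with $\Pr_{t,d,\rho}[\mathcal E(y,t,d,\rho)]\ge1/20$. If
\[
\Pr_{v,d,\rho}\big[\mathcal E(v+td,t,d,\rho)\text{ holds for some }t\in\Z_H\big]\le\epsilon\le\frac1{800},
\]
where $v\in\Z_N$, then $|X|/N\le800\epsilon/H$.
\end{proposition}
\begin{proof}
Let $\mu=|X|/N$, and assume $\mu>0$. Let $Z$ count the $t$ for which $v+td\in X$ and $\mathcal E(v+td,t,d,\rho)$ holds. For fixed $t$, the point $v+td$ is uniform and independent of $(d,\rho)$. So $\E Z\ge H\mu/20$. The $H$ points $v+td$ are pairwise independent, so $\E Z^2\le H\mu+(H\mu)^2$. The Cauchy--Schwarz inequality gives
\[
\epsilon\ge\Pr[Z>0]\ge\frac{(\E Z)^2}{\E Z^2}\ge\frac{H\mu}{400(1+H\mu)}.
\]
Since $\epsilon\le1/800$, this forces $H\mu\le1$, and then $\epsilon\ge H\mu/800$.
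\end{proof}

We now build an extension $\TT^\circ$ of $\TT$. It is a plain test, except that its new tables have entries of up to $H^3$ bits and its predicates are given by circuits of size $H^{O(1)}$. Its grid is
\[
\Omega^\circ=\Z_H\times\Z_H\times\Z_N\times\Z_N\times(\Z_{N/m}\times\Z_m)\times B.
\]
We write the pair $(z',x)$ in parentheses as $z=mz'+x\in\Z_N$, which preserves the order. A point of the grid is then $(t,u,d,e,z,b)$. There are three new tables
\[
L(d,z,b)\in\Gamma^H,\qquad L'(e,z,b)\in\Gamma^H,\qquad P(d,e,z,b)\in\Gamma^{H\times H},
\]
each ignoring the coordinates that are not shown. The new queries do not change $b$, so we omit it from these tables and from the predicates $\psi_z$ obtained from $C_b$. The new checks at $(t,u,d,e,z,b)$ are:
\begin{itemize}
\item[(C1)] $P(d,e,z)_{i,u}=L(d,z+ue)_i$ for all $i\in\Z_H$;
\item[(C2)] $P(d,e,z)_{t,i}=L'(e,z+td)_i$ for all $i\in\Z_H$;
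\item[(C3)] $\psi_{z+id}$ accepts $\big(L(\theta'd,\theta z)_i\big)_{\theta\in\mathcal A}$ for all $i\in\Z_H$;
\item[(C4)] the first $p$ bits of $L(d,z-td)_t$ equal $f(z\bmod m,b)$.
\end{itemize}
Each new query either shifts $z$ by an amount determined by earlier coordinates, or maps $(d,z)$ to $(\theta'd,\theta z)$. By Fact~\ref{fact:mono}, all of them are $4$-monotone.

\begin{lemma}\label{lem:wide}
If $\cost(\TT)=0$, then $\cost(\TT^\circ)=0$. Moreover, $\cost(\TT)=O(\cost(\TT^\circ))$.
\end{lemma}
\begin{proof}
Let $f$ have cost zero. For each $b$, take $A$ from Proposition~\ref{prop:affine}(i) for the word $f(\cdot,b)$, and set
\[
L(d,z)_i=A(z+id),\qquad L'(e,z)_i=A(z+ie),\qquad P(d,e,z)_{i,j}=A(z+id+je).
\]
Then all checks pass. For (C3), note that $\theta z+i\theta'd=\theta(z+id)$.

Now take any assignment of $\TT^\circ$, and let $f$ be its restriction to $\TT$. Fix $b$, and let $\epsilon$ be the fraction of rejected points among those with this $b$. It suffices to show that $\dist(f(\cdot,b),C_b)=O(\epsilon)$, since the lemma then follows by averaging over $b$. We may assume $\epsilon\le1/800$. The tables offer three values for each $y\in\Z_N$:
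\[
V_y(t,d)=L(d,y-td)_t,\qquad V'_y(u,e)=L'(e,y-ue)_u,
\]
\[
V''_y(t,d,u,e)=P(d,e,y-td-ue)_{t,u}.
\]
Call $y$ \emph{bad} if one of the following events has probability at least $1/20$ over $t,d,u,e$:
\begin{itemize}
\item[(E1)] $V_y\ne V''_y$;
\item[(E2)] $V'_y\ne V''_y$;
\item[(E3)] $\psi_y$ rejects $\big(V_{\theta y}(t,\theta'd)\big)_{\theta\in\mathcal A}$.
\end{itemize}
If (E1) holds at $y=v+td$ for some $t$, then (C1) fails at $z=v-ue$. If (E2) holds at $y=v+ue$ for some $u$, then (C2) fails at $z=v-td$. For $y=v+td$ we have $V_{\theta y}(t,\theta'd)=L(\theta'd,\theta v)_t$. So if (E3) holds at $y=v+td$ for some $t$, then (C3) fails at $z=v$. For random $v$, each of these three failures has probability at most $\epsilon$. We apply Proposition~\ref{prop:line} to (E1) and (E3) with $\rho=(u,e)$, and to (E2) with the roles of $(t,d)$ and $(u,e)$ exchanged. It follows that at most a fraction $2400\epsilon/H$ of all $y$ is bad.

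If $y$ is not bad, then $\Pr[V_y\ne V'_y]<1/10$. The two values are independent, so there is a symbol $A(y)$ with $\Pr_{t,d}[V_y(t,d)\ne A(y)]<1/10$. For bad $y$, choose $A(y)$ arbitrarily.

Suppose that none of the five points $\theta y$ is bad. Since $\theta'd$ is uniform, the probability that (E3) holds or that $V_{\theta y}(t,\theta'd)\ne A(\theta y)$ for some $\theta$ is less than $1/20+5/10<1$. A pair $(t,d)$ for which neither happens shows that $A$ does not violate $y$. Therefore $A$ violates only a fraction $O(\epsilon/H)$ of all points.

Finally, if $y$ is not bad and $\bar A(y)\ne f(y\bmod m,b)$, then (C4) fails at $z=y$ with probability more than $9/10$. Hence $\Pr_y[\bar A(y)\ne f(y\bmod m,b)]=O(\epsilon)$. Proposition~\ref{prop:affine}(ii) now gives $\dist(f(\cdot,b),C_b)=O(\epsilon)$.
\end{proof}

It remains to return to Boolean tables.

\begin{proof}[Proof of Lemma~\ref{lem:shorten}]
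Take a Justesen code for messages of $H^3$ bits, and append zeros until its length is a prime $m'$. This at most doubles the length. So $m'=\Theta(H^3)=\Theta(\log^6m)$, and the relative distance is at least an absolute constant $\delta_0>0$. Shorter messages are padded with zeros before encoding.

Let $T_a$ be the tables, $g_j$ the queries and $\phi_\omega$ the predicates of $\TT^\circ$, old and new. The test $\TT'$ has the grid $\Z_{m'}\times\Omega^\circ$. For each $a$ it has a Boolean table $\hat T_a$, which ignores the same coordinates as $T_a$. For each pair $(a,j)$ it has a Boolean table $Y_{a,j}$, which ignores nothing. At $(x,\omega)$ it checks that
\[
Y_{a,j}(x,\omega)=\hat T_a(x,g_j\omega)\qquad\text{for all $a$ and $j$.}
\]
The circuit $C_\omega$ accepts a fiber if its words $Y_{a,j}(\cdot,\omega)$ are encodings of values that satisfy $\phi_\omega$. Since the code is linear, this circuit has size polynomial in $m'$. By Fact~\ref{fact:mono}(ii) the width is bounded. The grid is larger than that of $\TT$ by a factor $m^{O(1)}$.

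Encoding an assignment of cost zero for $\TT^\circ$ gives one for $\TT'$. Conversely, take any assignment of $\TT'$. Let $T_a(\omega)$ be a value whose encoding is nearest to $\hat T_a(\cdot,\omega)$, with ties broken by a fixed rule. This is an assignment of $\TT^\circ$. Suppose that it rejects $\omega$. Then every word accepted by $C_\omega$ has, in some component $(a,j)$, the encoding of a value other than $T_a(g_j\omega)$. This encoding has relative distance at least $\delta_0/2$ from $\hat T_a(\cdot,g_j\omega)$. By the triangle inequality, the distance of the fiber of $\omega$ from $C_\omega$ and the fraction of rejected points in this fiber add up to at least $\delta_0/2$. This also holds if $C_\omega$ accepts nothing. Thus $\cost(\TT^\circ)\le(2/\delta_0)\cost(\TT')$, and Lemma~\ref{lem:wide} completes the proof.
\end{proof}

\subsection{Removing the Fibers}

When the fibers are very short, we can list all words accepted by a circuit and ask for a proof that identifies one entry of the list. The usual long code would do this, but its queries are translations of $\{0,1\}^M$, which need not have few monotone pieces. We represent the entry by a character of a cyclic group instead.

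\begin{proof}[Proof of Lemma~\ref{lem:remove}]
Let $M=2^{pm}$. For each $b$, list the words accepted by $C_b$ as $v^0,\dots,v^{M-1}$, with repetitions if necessary. If there is no such word, the new test rejects all points with this $b$; such $b$ satisfy the bounds below trivially, and we disregard them. Let $R\ge20/\eta$ be a constant power of two and $N=R^M$. For $Q\subseteq\Z_M$ put $y(Q)=\sum_{i\in Q}R^i\in\Z_N$.

We extend $\TT$ to the grid $(\Z_{2^M})^3\times\Z_m\times B\times\Z_N$. Its points are $(S,S',S'',x,b,z)$, where the first three coordinates are read as subsets of $\Z_M$. We add Boolean tables $W(S,b)$ and $W'(S',b)$. We also add a table $F(b,z)$ whose values are the complex $R$-th roots of unity, stored in $\log_2R$ Boolean tables. Again, coordinates that are not shown are ignored, and we omit $b$. A point determines $p+4$ pairs $(Q_j,a_j)$, each consisting of a set and a bit:
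\[
(S,W(S)),\qquad (S',W'(S')),\qquad (S\cap S',\,W(S)W'(S')),\qquad(\Z_M,1),
\]
\[
\big(\{i: v^i(x)_l=1\},\,f_l(x,b)\big)\qquad\text{for }l=1,\dots,p.
\]
For every $j$ we check that
\begin{equation}\label{eq:checks}
\big|F(z+y(Q_j))-(-1)^{a_j}F(z)\big|\le\eta
\quad\text{and}\quad
\big|F(z+2y(Q_j\cap S''))-F(z)\big|\le\eta.
\end{equation}
The new queries shift the last coordinate by amounts that depend only on the earlier ones, so they are $2$-monotone. The grid grows by a factor $(8R)^M$, which is polynomial in $2^M$.

\medskip\noindent\emph{Cost zero is preserved.}
Suppose that $f(\cdot,b)=v^i$. Write $[i\in Q]$ for the bit that indicates membership, and put $W(S)=[i\in S]$ and $W'(S')=[i\in S']$. Then $a_j=[i\in Q_j]$ for all $j$. The function $\chi(z)=\exp(\pi\sqrt{-1}\,z/R^i)$ is a character of $\Z_N$, because $2R^i$ divides $N$. For any $Q$, the number $y(Q)/R^i$ is the sum of $[i\in Q]$, an even integer, and a number in $[0,2/R]$. Hence
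\[
\big|\chi(y(Q))-(-1)^{[i\in Q]}\big|\le2\pi/R\qquad\text{and}\qquad|\chi(2y(Q))-1|\le4\pi/R.
\]
Let $F(z)$ be an $R$-th root of unity within distance $\pi/R$ of $\chi(z)$. Both left-hand sides in \eqref{eq:checks} are then at most $6\pi/R\le\eta$.

\medskip\noindent\emph{Bounding the old cost.}
Take any assignment of the new test and fix $b$. Let $\epsilon$ be the fraction of rejected points among those with this $b$. The sum of the squares of the $2p+8$ left-hand sides in \eqref{eq:checks} has expectation at most
\[
\delta:=(2p+8)(4\epsilon+\eta^2).
\]
We show that $\dist(f(\cdot,b),C_b)\le2\delta$. Averaging over $b$ then proves the lemma. We may assume $\delta<1/2$.

Expand $F=\sum_\chi\hat F(\chi)\chi$ in the characters of $\Z_N$. By Parseval's identity, $\sum_\chi|\hat F(\chi)|^2=1$, and for every shift $y$ and sign $\sigma$,
\[
\E_z|F(z+y)-\sigma F(z)|^2=\sum_\chi|\hat F(\chi)|^2\,|\chi(y)-\sigma|^2.
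\]
The pairs $(Q_j,a_j)$ do not depend on $z$. So there is a single character $\chi$ with
\begin{equation}\label{eq:char}
\E_{S,S',S'',x}\sum_j\Big(\big|\chi(y(Q_j))-(-1)^{a_j}\big|^2+\big|\chi(y(Q_j\cap S''))^2-1\big|^2\Big)\le\delta.
\end{equation}
Put $\beta_i=\chi(R^i)$, $I=\{i:\re\beta_i<0\}$ and $\lambda(Q)=|Q\cap I|\bmod2$. Since $|\beta_i|=1$, we have $(1+\beta_i^2)/2=\beta_i\re\beta_i$. Therefore, for every $Q$,
\begin{equation}\label{eq:product}
\E_{S''}\,\chi(y(Q\cap S''))^2=\prod_{i\in Q}\frac{1+\beta_i^2}{2}=(-1)^{\lambda(Q)}\,r_Q\,\chi(y(Q)),
\qquad r_Q=\prod_{i\in Q}|\re\beta_i|\ge0.
\end{equation}

Fix $S,S',x$, which determine all pairs $(Q_j,a_j)$. Suppose that $a_j\ne\lambda(Q_j)$ for some $j$, and put $\xi=(-1)^{a_j}\re\chi(y(Q_j))$. The first term for $j$ in \eqref{eq:char} equals $2-2\xi$. By \eqref{eq:product}, the second term has expectation $2+2r_{Q_j}\xi$ over $S''$. One of these two non-negative numbers is at least $2$. It follows that
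\begin{equation}\label{eq:linear}
\Pr_{S,S',x}\big[a_j\ne\lambda(Q_j)\text{ for some }j\big]\le\delta/2<1/4.
\end{equation}

The fourth pair now gives $\lambda(\Z_M)=1$, so $I$ is not empty. The first three pairs show that $\lambda(S)\lambda(S')\ne\lambda(S\cap S')$ with probability less than $1/4$. Modulo two,
\[
\lambda(S)\lambda(S')+\lambda(S\cap S')=\sum_{i,i'\in I,\ i\ne i'}[i\in S]\,[i'\in S'].
\]
If $|I|\ge2$, this is a non-zero bilinear form over the field with two elements, and such a form equals $1$ with probability at least $1/4$. So $I=\{i\}$ for some $i$. Applied to the last $p$ pairs, \eqref{eq:linear} says that $f(x,b)=v^i(x)$ for all but a fraction $\delta/2$ of the positions $x$.
\end{proof}

\subsection{From Tests to Graphs}

So far we have simply prescribed that tables ignore certain coordinates. Monotone expanders let us enforce this by checks.

\begin{proof}[Proof of Lemma~\ref{lem:ignore}]
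Keep the grid, the queries and the predicates, but allow every table to depend on all coordinates. For each table $f_l$, each coordinate $j$ that it used to ignore, and each expander permutation $\zeta$ of $\Z_{n_j}$, add the check that $f_l(\omega)$ does not change when $\zeta$ is applied to coordinate $j$ of $\omega$. The new queries are $2$-monotone by Fact~\ref{fact:mono}(ii). An assignment of cost zero for $\TT$ passes all these checks.

Let $f$ be an assignment of $\TT'$ with cost $\epsilon$, and let $f_l$ and $j$ be as above. Apply Fact~\ref{fact:exp} on every line of the grid in direction $j$. It shows that replacing coordinate $j$ of a random point by a fresh random value changes $f_l$ with probability $O(\epsilon)$. Replace the formerly ignored coordinates of $f_l$ one after another. Every intermediate point is uniform, so $f_l$ changes with probability $O(\epsilon)$ in total. Hence there are fixed values for these coordinates whose substitution changes $f_l$ on a fraction $O(\epsilon)$ of the grid. Doing this for every table gives an assignment of $\TT$. Since the queries are permutations, it has cost $O(\epsilon)$.
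\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IS}]
Choose a sufficiently large prime $m$ that is at least the size of $\Phi$ and linear in this size. Start with the test on $\Omega=\Z_m$ that has one table, predicates that always accept, and a single fiber, whose circuit evaluates $\Phi$ on the first bits of the table. Its cost is $0$ if $\Phi$ is satisfiable and $1$ otherwise.

Apply Lemma~\ref{lem:shorten} three times. This is possible because all fiber lengths tend to infinity with $m$. The resulting test has bounded width, and its cost is $0$ or at least a constant $\gamma_0>0$, respectively. Its fibers have length $m_3=O((\log\log\log m)^6)$, so $2^{2^{pm_3}}\le m$ for large $m$. Lemma~\ref{lem:remove} therefore runs in polynomial time. Apply it with $c\eta^2\le\gamma_0/2$, and then apply Lemma~\ref{lem:ignore}. We obtain a plain test of bounded width without ignored coordinates. Its cost is $0$ if $\Phi$ is satisfiable, and at least a constant $\gamma_1>0$ otherwise. From now on, $\Omega,p,q,g_j,\phi_\omega$ refer to this test, and $\Sigma=\{0,1\}^p$.

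For each $\omega\in\Omega$, the graph $G$ has a clique of \emph{value vertices} $(\omega,\sigma)$, one for each $\sigma\in\Sigma$. It also has a possibly empty clique of \emph{view vertices} $[\omega,\tau]$, one for each $\tau\in\Sigma^q$ accepted by $\phi_\omega$. We join $[\omega,\tau]$ to $(g_j\omega,\sigma)$ whenever $\sigma\ne\tau_j$. Let $\Lambda=2|\Omega|$ be the number of these cliques, so $\alpha(G)\le\Lambda$.

An assignment of cost zero selects one vertex from every clique, and the selected vertices are independent. Conversely, let an independent set have size $(1-\delta)\Lambda$, so that it misses $\delta\Lambda$ cliques. Set $f(\omega)=\sigma$ if it contains $(\omega,\sigma)$, and define $f$ arbitrarily elsewhere. A point $\omega$ is accepted unless its view clique or the value clique of some $g_j\omega$ is missed. Each missed clique affects at most $q$ points, so $\cost(f)\le2q\delta$. Thus we can take $\gamma=\gamma_1/(2q)$.

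For the layout, list first the value cliques by increasing $\omega$, and then the view cliques by decreasing $\omega$. For fixed $\sigma\ne\sigma'$, the edges between $(\omega,\sigma)$ and $(\omega,\sigma')$ lie in disjoint intervals of this order, so they form a non-crossing matching. The same holds for the view vertices and fixed $\tau\ne\tau'$. Finally, fix a query $g_j$, one of its pieces, and $\sigma,\tau$ with $\sigma\ne\tau_j$. Consider the edges between $(g_j\omega,\sigma)$ and $[\omega,\tau]$ with $\omega$ in this piece. For two of them with $\omega<\omega'$, the endpoints appear in the order
\[
(g_j\omega,\sigma)<(g_j\omega',\sigma)<[\omega',\tau]<[\omega,\tau].
\]
So these edges also form a non-crossing matching. We have covered all edges by a constant number $k$ of such matchings. Keeping each edge in only one of them gives a $k$-layout.
\end{proof}

\section{Main Hardness Results}\label{sec:main}

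Theorems~\ref{thm:reduction} and~\ref{thm:IS} together give our main result.

\begin{theorem}\label{thm:main}
There is a constant $\epsilon>0$ such that it is NP-hard to approximate SAP within a factor $1+\epsilon$. This holds even if all capacities are equal and there are only two different profits, both at most $n$. Hence SAP has no PTAS unless $P=NP$, and no QPTAS unless $NP\subseteq DTIME(2^{\polylog n})$.
\end{theorem}
\begin{proof}
Given $\Phi$, compute $G$ and $\Lambda$ by Theorem~\ref{thm:IS}, and the SAP instance of Theorem~\ref{thm:reduction}. With $\nu$, $K$ and $B$ as in Section~\ref{sec:corridors}, we have $\Lambda\ge\alpha(G)\ge\nu/K$. So $B\le\beta\Lambda$ for the constant $\beta=K(K^2+5K-1)$. Let $\epsilon=\gamma/(2\beta+2)$. If $\Phi$ is satisfiable, then a $(1+\epsilon)$-approximate solution has profit at least
\[
(1-\epsilon)(B+\Lambda)\ge B+\Lambda-\epsilon(\beta+1)\Lambda=B+(1-\gamma/2)\Lambda.
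\]
Otherwise every solution has profit at most $B+(1-\gamma)\Lambda$.
\end{proof}

The demands in these instances are exponential in $n$. A padding argument shows that, under ETH, a PTAS is also impossible for the quasi-polynomially bounded inputs considered in~\cite{MW20}.

\begin{corollary}\label{cor:eth}
Assume ETH. There are constants $\epsilon>0$ and $c$ such that SAP has no polynomial time $(1+\epsilon)$-approximation algorithm, even on instances with uniform capacities in which all numbers are at most $2^{(\log n)^c}$.
\end{corollary}
\begin{proof}
For a formula with $s\ge2$ clauses, the instance of Theorem~\ref{thm:main} has size at most $s^a$ for a constant $a$. Place $2^{\lceil\sqrt s\rceil}$ copies of it side by side. The new instance has $n\ge2^{\sqrt s}$ tasks, so its numbers are at most $2^{(\log n)^{2a}}$. The best copy in a $(1+\epsilon)$-approximate solution is a $(1+\epsilon)$-approximate solution of the original instance. So we could decide satisfiability in time $2^{O(\sqrt s)}$, which contradicts ETH by the sparsification lemma~\cite{IPZ}.
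\end{proof}

Contiguity was needed only to keep the corridors apart. If several profiles are part of the input, the hardness carries over to unsplittable flow.

\begin{corollary}
There are constants $K$ and $\epsilon>0$ for which the following problem is NP-hard to approximate within $1+\epsilon$. Given tasks on a path and $K$ capacity profiles, assign as many tasks as possible to one profile each, so that the tasks of each profile form a feasible UFPP solution for it.
\end{corollary}
\begin{proof}
Take the thin tasks and the profiles of Section~\ref{sec:profiles}. By Proposition~\ref{prop:rect}, the feasible assignments are exactly the distributions. By Lemma~\ref{lem:distribution}, the optimum is $k\nu+\alpha(G)$. Now repeat the proof of Theorem~\ref{thm:main} with $k\nu$ in place of $B$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that asking for contiguous allocations changes the approximability of unsplittable flow on a path: the approximation scheme is lost, already for uniform capacities. The reason is that long tasks can split the capacity into separate corridors. In each corridor the rectangles of~\cite{BSW} describe an easy problem, but the choice between a constant number of corridors is hard.

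Our constant $\epsilon$ depends on the expansion in Theorem~\ref{thm:BY} and on three rounds of composition. It is very small, and we have not computed it. The best possible ratio for SAP remains unknown, and so does the least number of corridors for which hardness appears.

The reduction needs large numbers and profitable frame tasks. It does not exclude a PTAS for polynomially bounded demands or for unit profits. Corollary~\ref{cor:eth} also leaves room for a QPTAS on quasi-polynomially bounded inputs. Finally, our gap depends on the exact capacities. It therefore says nothing about dynamic storage allocation, where a slightly larger height is acceptable.

\end{document}
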